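\documentclass{amsart}

\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\bT{\mathbf{T}}
\newcommand\cC{\mathcal{C}}
\newcommand\cV{\mathcal{V}}
\newcommand\defword[1]{{\boldmath\textbf{#1}}}
\newcommand\dn{{\downarrow}}
\newcommand\DOF{\operatorname{DOF}}
\newcommand\ein{\mathrel{\varepsilon}}
\newcommand\eps{\varepsilon}
\newcommand\iso{\mathrm{iso}}
\newcommand\pow{\mathcal{P}}
\newcommand\rS{\mathrm{S}}
\newcommand\tm{\mathbf{1}}
\newcommand\To{\Rightarrow}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\title{Set-theoretic universes in 2-topoi by bisimulation}
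\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Helfer has shown that a 2-topos satisfying the axiom of universes contains a
  model of intuitionistic Morse-Kelley set theory, and that a 2-topos in which
  everything is small is trivial. We give a short proof of both theorems, under
  the same hypotheses. The strongly extensional relations on small sets are
  classified by a subobject of a single power object. Dividing their disjoint
  union by bisimilarity gives an object in bijection with its own small
  subsets. The well-founded part of this object is the required model, and
  Russell's paradox in it gives the triviality theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
An elementary 2-topos, in the sense of Weber \cite{Web}, is a 2-category
\(\cC\) that behaves like the 2-category of categories. The part of the category
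of sets is played by a \emph{classifier} \(\rS\in\cC\) for discrete
opfibrations (DOFs), and the DOFs it classifies are called
\emph{\(\rS\)-small}. Helfer \cite{HelA} showed that if \(\cC\) is
\emph{groupoidant} and \(\rS\) is \emph{plentiful}, then the small DOFs over any
groupoid form a topos. Under his axiom of universes (UA), so does the category
\(\DOF(\tm)\) of all discrete objects of \(\cC\). These terms, and the notion of
setoidal opfibration (SOF), are recalled in \S\ref{subsec:2-topoi}.

The purpose of this paper is to give a simpler proof of the main results of the
sequel \cite{HelB}.

\begin{mainthm}[Helfer; see \S\ref{subsec:russell}]\label{thm:A}
  A groupoidant 2-category having a DOF classifier for which all SOFs are small
  is equivalent to the terminal 2-category.
\end{mainthm}

\begin{mainthm}[Helfer; see \S\ref{subsec:infinity}]\label{thm:B}
  In a groupoidant 2-category satisfying \textup{(UA)}, the topos \(\DOF(\tm)\)
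  has an internal model of intuitionistic Morse-Kelley set theory \textup{MK},
  and hence of intuitionistic \textup{ZF}.
\end{mainthm}

\begin{maincor}[Helfer; see \S\ref{subsec:infinity}]\label{cor:C}
  Under the hypotheses of Theorem~\ref{thm:B}, \(\DOF(\tm)\) has a natural
  numbers object \textup{(NNO)}.
\end{maincor}

\subsection{Sets as relations}
Following Cole, Mitchell and Osius \cite{Col,Mit,Osi}, the proof in \cite{HelB}
represents a set by an \emph{hs-object}: an extensional, well-founded relation
with a top element. That proof has two large parts. The first constructs a
classifying object for small hs-objects, by translating higher-order theories
into topos sketches and building cotensors by such sketches. The second puts a
membership relation on this object and proves that it is extensional, is
well-founded, and is closed under forming small subsets. Each of these is a
separate and substantial argument.

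We use instead the relations on which every bisimulation is trivial, which we
call \emph{simple}. They need not be well-founded or have a top element. The
proof has three steps.
\begin{enumerate}[(1)]
\item The core \(\rS^\iso\) carries a generic small set \(X\). The simple
  relations on \(X\) form a subobject \(K\) of \(\pow(X\times X)\), in the topos
  of small DOFs over \(\rS^\iso\). Regarded as an object of \(\cC\), this \(K\)
  already classifies simple relations, so no sketches are needed. As simple
  relations are rigid, \(K\) is equivalent to a discrete object
  (Proposition~\ref{propn:classifier}).
\item Let \(Q\) be the disjoint union of the classified relations, divided by
  its largest bisimulation. It comes with a membership relation, and it is
  extensional by construction. Every small relation maps to \(Q\) in exactly one
  way, and from this we deduce that the elements of \(Q\) correspond to its
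  small subsets (Theorem~\ref{thm:universe}).
\item Russell's paradox in \(Q\) gives Theorem~\ref{thm:A}. The least inductive
  subset of \(Q\) is well-founded by construction, and gives
  Theorem~\ref{thm:B}.
\end{enumerate}
Well-foundedness thus plays no part in the construction of \(Q\) or in
Theorem~\ref{thm:A}.

\subsection{Earlier work}
Step (2) adapts the construction of non-well-founded sets and final coalgebras
by Aczel \cite{Acz} and Aczel and Mendler \cite{AM}. Versions of it have been
carried out in categories with small maps by van den Berg and De Marchi
\cite{BD}, and in homotopy type theory by Gylterud, Stenholm and Veltri
\cite{GSV}. Bisimulation quotients also underlie the universes of Joyal and
Moerdijk \cite{JM}.

Two things prevent us from simply quoting that construction. First, it sums over
\emph{all} small relations. In a 2-topos these form a groupoid, and the axioms
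do not offer a discrete object indexing them. This is why we sum over the simple
ones only. Second, smallness is not assumed to descend along epimorphisms, as it
is in \cite{JM}. We prove the one instance that we need, again from rigidity.
That argument represents an element of \(Q\) by the relation it generates, as in
Aczel's exact pictures and the well-pointed coalgebras of \cite{AMMS}.

Step (1) is the analogue of forming a type of structures as a dependent sum over
a univalent universe \cite[\S\S9.8, 10.3]{HoTT}; see \cite{JKNX} for a
description of the cumulative hierarchy along those lines.

From \cite{HelB} we keep the idea that rigid structures have a discrete
classifier, the axioms for small maps, and the top extension. The closing
deductions also follow that paper in outline: passing from the triviality of
\(\DOF(\tm)\) to that of \(\cC\), and obtaining Infinity by changing classifier.
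Deriving the set existence axioms from closure properties of small maps is done
there too, and is standard in algebraic set theory \cite{JM,Sim}.

\subsection{What is assumed}
Besides elementary facts about topoi and 2-categorical limits, we use one
published result, Theorem~\ref{thm:topos} below. It is also the starting point
of \cite{HelB}, and it is what makes \(\DOF(\tm)\) a topos in the statement of
Theorem~\ref{thm:B}. No result proved in \cite{HelB} is used.

In \S\ref{subsec:hs}, which is not needed for the results above, we recover by
the same method Helfer's theorem that any classifier of small hs-objects is a
model of set theory. We neither use nor reprove his general construction of
cotensors by higher-order theories.

\section{Preliminaries}
\subsection{Topoi}\label{subsec:topoi}
Topoi are elementary, and \(gf\) means \(f\) followed by \(g\). We argue in the
intuitionistic internal language of a topos \(\bT\) \cite[Ch.~VI]{MM}, and so
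speak of elements and subsets; \(f[A]\) is the image of a subset \(A\).
Quotients and unique choice are available, and every epimorphism is the
coequalizer of its kernel pair. Logical functors preserve the interpretations of
formulas, and fully faithful ones also reflect the truth of sentences.

An object \(X\) of \(\bT/U\) is written as a \defword{family}
\((X_u)_{u\in U}\), so that its pullback along \(f\colon U'\to U\) is
\(f^*X=(X_{f(u)})_{u\in U'}\). Constructions and statements in \(\bT/U\) are
read fibrewise. A \defword{family of subsets} of \(Y\) is a subobject of
\(U\times Y\), regarded as an object over \(U\).

We use Peano's description of an NNO \cite[\S D5.1]{Joh}. Suppose that
\(s\colon N\to N\) is injective, that \(0\colon\tm\to N\) is disjoint from its
image, and that the only subset of \(N\) containing \(0\) and stable under \(s\)
is \(N\). Then \((N,0,s)\) is an NNO.

\subsection{2-topoi}\label{subsec:2-topoi}
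We recall the parts of the definitions of \cite{HelA} that we need. A functor
\(p\) is a \defword{DOF} if every arrow with domain \(p(y)\) has a unique lift
with domain \(y\). It is a \defword{SOF} if it is faithful, such lifts exist,
and any two of them differ by a unique arrow over the identity. A
\defword{setoid} is a groupoid in which parallel arrows are equal.

A morphism of a 2-category \(\cC\) is a DOF or SOF, and an object is a groupoid,
a setoid or discrete, if this is so after applying every \(\cC(A,-)\). Every DOF
is a SOF. The morphism \(X\to\tm\) is a DOF just when \(X\) is discrete, and a
SOF just when \(X\) is a setoid. The DOFs over \(A\) and the strictly commuting
triangles form a category \(\DOF(A)\).

A \defword{groupoidant} 2-category has the following properties, and we use no
others.
\begin{enumerate}[(G1)]
\item It has a strict terminal object, strict arrow objects \(X^\to\), and
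  strict pullbacks of isofibrations, in particular of DOFs. Hence it has finite
  products and strict cotensors \(X^J\) by finite categories \(J\).
\item Each \(X\) has a \defword{core} \(\iota\colon X^\iso\to X\). This is a
  groupoid, and \(\iota\) identifies \(\cC(A,X^\iso)\) with the maximal
  subgroupoid \(\cC(A,X)^\iso\) for each groupoid \(A\).
\item Each \(X\) is the quotient of its nerve. We need only the following
  consequence, and only for Theorem~\ref{thm:A}. Let
  \(d_0,d_1\colon(X^\to)^\iso\to X^\iso\) and
  \(\delta\colon\iota d_0\To\iota d_1\) be induced by the universal arrow. For
  \(h,k\colon X\to Z\), whiskering with \(\iota\) is a bijection from the
  2-cells \(h\To k\) to those 2-cells \(\alpha\colon h\iota\To k\iota\) with
  \((k\delta)\cdot(\alpha d_0)=(\alpha d_1)\cdot(h\delta)\).
\end{enumerate}

Let \(Y\to G\) be a DOF, and let \(\gamma\colon f\To f'\) be a 2-cell between
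morphisms \(A\to G\). A morphism \(B\to f^*Y\) is a pair \((a,y)\), with
\(a\colon B\to A\) and with \(y\colon B\to Y\) lying over \(fa\). Replacing
\(y\) by the codomain of the lift of \(\gamma a\) at \(y\) defines the
\defword{transport}
\[
  \gamma_Y\colon f^*Y\to f'^*Y
\]
in \(\DOF(A)\). Since lifts are unique, it is functorial in \(\gamma\) and
natural in \(Y\in\DOF(G)\).

A \defword{DOF classifier} is an object \(\rS\) with a DOF \(\rS_*\to\rS\) such
that, for all \(A\), the functor \(\cC(A,\rS)\to\DOF(A)\) given by
\(f\mapsto f^*\rS_*\) and \(\gamma\mapsto\gamma_{\rS_*}\) is fully faithful. Its
essential image is the category \(\DOF_\rS(A)\) of \defword{\(\rS\)-small} DOFs;
these are stable under pullback. A SOF is \(\rS\)-small if it is equivalent over
its base to an \(\rS\)-small DOF.

The classifier is \defword{plentiful} if monic DOFs are small, composites of
small DOFs are small, and one further SOF, the fibration of monomorphisms
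\(\mathrm{Mon}(\rS)^\iso\to\rS^\iso\), is small. The axiom \defword{(UA)} says
that every SOF is equivalent over its base to a DOF, and that any two DOFs are
small for a common plentiful classifier.

\begin{thm}[{\cite[Theorems 5.4.6 and 5.4.7]{HelA}}]\label{thm:topos}
  Let \(\rS\) be a plentiful DOF classifier in a groupoidant 2-category, and let
  \(A\) be a groupoid.
  \begin{enumerate}[(i)]
  \item \(\DOF_\rS(A)\) is a topos, and
    \(f^*\colon\DOF_\rS(A)\to\DOF_\rS(A')\) is logical for every morphism of
    groupoids \(f\colon A'\to A\).
  \item If \textup{(UA)} holds, then \(\DOF(A)\) is a topos and the inclusion of
    \(\DOF_\rS(A)\) in it is logical.
  \end{enumerate}
\end{thm}

\section{\texorpdfstring{\(\eps\)}{Epsilon}-objects}
In this section we work in the internal language of an arbitrary topos \(\bT\).

\subsection{Simple \texorpdfstring{\(\eps\)}{epsilon}-objects}
\label{subsec:simple}
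\begin{defn}
  An \defword{\(\eps\)-object} is an object \(X\) with a binary relation
  \(\eps\). We write \(\kappa(x)=\{y\mid y\ein x\}\) for the set of
  \defword{members} of \(x\), and call \(X\) \defword{extensional} if
  \(\kappa\colon X\to\pow X\) is injective. A \defword{homomorphism} is a map
  \(f\colon X\to Y\) with \(\kappa(f(x))=f[\kappa(x)]\) for all \(x\). A subset
  \(T\subset X\) is \defword{closed} if \(\kappa(x)\subset T\) for all
  \(x\in T\).
\end{defn}

A closed subset is an \(\eps\)-object whose inclusion is a homomorphism. Closed
subsets are stable under unions and intersections, and under images and
preimages along homomorphisms. We write \(\dn x\) for the least closed subset
containing \(x\).

\begin{defn}
  A \defword{bisimulation} on \(X\) is a relation \(R\subset X\times X\) such
  that \(xRy\) implies
  \[
    (\forall x'\ein x.\ \exists y'\ein y.\ x'Ry')
    \quad\text{and}\quad
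    (\forall y'\ein y.\ \exists x'\ein x.\ x'Ry').
  \]
  We call \(X\) \defword{simple} if every bisimulation on it is contained in the
  equality relation.
\end{defn}

Here \(R\) ranges over \(\pow(X\times X)\), so simplicity is a sentence of the
internal language. The name comes from \cite{Rut}; in \cite{Acz} such relations
are called \emph{strongly extensional}. The following facts are well known from
those sources.

\begin{lem}\label{lem:simple}\leavevmode
  \begin{enumerate}[(i)]
  \item Every \(\eps\)-object \(X\) has a surjective homomorphism onto a simple
    \(\eps\)-object \(\overline X\), its \defword{simple quotient}.
  \item Any two homomorphisms \(X\to Y\) with \(Y\) simple are equal.
  \item A simple \(\eps\)-object is extensional, and its closed subsets are
    simple.
  \end{enumerate}
\end{lem}
\begin{proof}
  See \S\ref{subsec:simple-proof}.
\end{proof}

\subsection{\texorpdfstring{\(\eps\)}{Epsilon}-objects in slice topoi}
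An \(\eps\)-object \defword{over \(U\)} is an \(\eps\)-object in \(\bT/U\), that
is, a family \((X_u)_{u\in U}\) of \(\eps\)-objects. It is simple when all its
fibres are. Through the inclusion \(X\times_UX\subset X\times X\), it also gives
a \defword{total} \(\eps\)-object in \(\bT\), the disjoint union of the closed
subsets \(X_u\). The total \(\eps\)-object of a simple family need not be
simple. A homomorphism from it to \(Y\) is the same as a family of homomorphisms
\(X_u\to Y\).

\section{Universes in 2-topoi}
\subsection{Topoculi}
We use the axioms for small maps of \cite[\S4.4]{HelB}, in the following form.

\begin{defn}
  A \defword{topoculus} on a topos \(\bT\) is a class of morphisms, called
  \defword{small}, which contains the monomorphisms, is closed under composition
  and pullback, and is closed under forming power objects in each slice
  \(\bT/U\). A family \((X_u)_{u\in U}\) is small if \(X\to U\) is.
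\end{defn}

Smallness is a property of a whole family. It is not a predicate of the internal
language, and we never assert it of an individual fibre.

\begin{lem}\label{lem:small}
  Fix a topoculus.
  \begin{enumerate}[(i)]
  \item If \(X\) is small over \(U\), then so are its subobjects, its quotients,
    and \(X+\tm\), all formed in \(\bT/U\).
  \item If \((A_u)_{u\in U}\) is a small family of subsets of \(I\), and
    \((B_i)_{i\in I}\) a small family of subsets of \(Y\), then
    \((\bigcup_{i\in A_u}B_i)_{u\in U}\) is small.
  \end{enumerate}
\end{lem}
\begin{proof}
  Subobjects are small because monomorphisms are. A quotient of \(X\) embeds in
  \(\pow X\) as the set of equivalence classes, and \(X+\tm\) embeds in it as
  the singletons and the empty set. The family in (ii) is a quotient of the
  small composite \(A\times_IB\to A\to U\).
\end{proof}

\begin{propn}\label{propn:topoculus}
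  Let \(\rS\) be a plentiful DOF classifier in a groupoidant 2-category \(\cC\)
  satisfying \textup{(UA)}. Then the \(\rS\)-small morphisms form a topoculus on
  \(\DOF(\tm)\).
\end{propn}
\begin{proof}
  A morphism into a discrete object \(U\) is a DOF just when its domain is
  discrete, so \(\DOF(\tm)/U=\DOF(U)\). Pullbacks in \(\DOF(\tm)\) are therefore
  strict pullbacks in \(\cC\), and its monomorphisms are monic DOFs. The
  conditions on monomorphisms, composites and pullbacks now hold because \(\rS\)
  is plentiful, and the one on power objects by Theorem~\ref{thm:topos}(ii).
\end{proof}

\subsection{Classifying simple \texorpdfstring{\(\eps\)}{epsilon}-objects}
\begin{defn}
  An \defword{s-classifier} for a topoculus is an object \(W\) with a small
  simple \(\eps\)-object \(E\) over \(W\), such that each small simple
  \(\eps\)-object over any \(U\) is isomorphic to \(f^*E\) for exactly one
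  \(f\colon U\to W\).
\end{defn}

\begin{propn}\label{propn:classifier}
  The topoculus of Proposition~\ref{propn:topoculus} has an s-classifier.
\end{propn}
\begin{proof}
  Put \(G=\rS^\iso\) and \(X=\iota^*\rS_*\). For each groupoid \(A\), by (G2)
  and the definition of a DOF classifier, we have an equivalence
  \begin{equation}\label{eq:generic}
    \cC(A,G)\to\DOF_\rS(A)^\iso,\qquad f\mapsto f^*X,\quad
    \gamma\mapsto\gamma_X.
  \end{equation}
  In the topos \(\DOF_\rS(G)\), form the objects
  \[
    K=\{r\in\pow(X\times X)\mid (X,r)\text{ is simple}\},\qquad
    M=\{(x,y,r)\in X\times X\times K\mid (x,y)\in r\}.
  \]
  We also regard \(K\) as an object of \(\cC\). Being the domain of a DOF over a
  groupoid, it is a groupoid. We compute \(\cC(A,K)\) for a groupoid \(A\).

  \emph{Objects.} A morphism \(h\colon A\to K\) is a pair \((f,s)\), where
  \(f\colon A\to G\) and \(s\) is a global element of \(f^*K\) in
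  \(\DOF_\rS(A)\). Since \(f^*\) is logical,
  \[
    s\mapsto\eps_s=\{(x,y)\mid(x,y,s)\in f^*M\}
  \]
  is a bijection from these global elements to the simple relations on \(f^*X\).
  Put \(\Phi(h)=(f^*X,\eps_s)\). By \eqref{eq:generic}, every simple
  \(\eps\)-object in \(\DOF_\rS(A)\) is isomorphic to some \(\Phi(h)\). As
  \(\Phi\) is defined by pullbacks, \(\Phi(hg)\cong g^*\Phi(h)\) for every
  morphism of groupoids \(g\colon A'\to A\).

  \emph{Arrows.} Since \(K\to G\) is a DOF, a 2-cell from \(h=(f,s)\) to
  \(h'=(f',s')\) is the same as a 2-cell \(\gamma\colon f\To f'\) with
  \(\gamma_Ks=s'\). Transport is natural with respect to the three projections
  from \(M\), so the isomorphism \(\gamma_X\times\gamma_X\times\gamma_K\)
  carries \(f^*M\) onto \(f'^*M\). Hence \(\gamma_X\) carries \(\eps_s\) onto
  \(\eps_{\gamma_Ks}\). Thus \(\gamma_Ks=s'\) holds just when \(\gamma_X\) is an
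  isomorphism \(\Phi(h)\to\Phi(h')\). By \eqref{eq:generic}, the 2-cells
  \(h\To h'\) correspond bijectively to such isomorphisms.

  By Lemma~\ref{lem:simple}(ii), it follows that \(\cC(A,K)\) is a setoid for
  every groupoid \(A\). For an arbitrary \(B\), any parallel pair of arrows in
  \(\cC(B,K)\) is obtained by whiskering the universal pair in \(\cC(K^J,K)\),
  where \(J=(\bullet\rightrightarrows\bullet)\). As \(K^J\) is a groupoid, the
  two universal arrows are equal. So \(K\) is a setoid, and (UA) gives a
  discrete \(W\) with an equivalence \(j\colon W\to K\).

  Put \(E=\Phi(j)\). For discrete \(U\), the category
  \(\cC(U,W)\simeq\cC(U,K)\) is discrete. Hence
  \(g\mapsto\Phi(jg)\cong g^*E\) is a bijection from the morphisms \(U\to W\) to
  the isomorphism classes of simple \(\eps\)-objects in \(\DOF_\rS(U)\). By
  Theorem~\ref{thm:topos}(ii), these \(\eps\)-objects are exactly the small
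  simple ones over \(U\).
\end{proof}

\subsection{The universe}
In this subsection, \(\bT\) is any topos with a topoculus.

\begin{defn}
  A \defword{universe} is an extensional \(\eps\)-object \(Q\) such that
  \begin{enumerate}[(U1)]
  \item the family \((\kappa(x))_{x\in Q}\) is small;
  \item for every small family \((A_u)_{u\in U}\) of subsets of \(Q\), there is
    \(a\colon U\to Q\) with \(\kappa(a(u))=A_u\) for all \(u\).
  \end{enumerate}
\end{defn}

For a subset \(A\) of an \(\eps\)-object, let \(\dn A\) be the closed subset
\(\bigcup_{x\in A}\dn x\). The \defword{top extension} \(\widehat A\) is the
\(\eps\)-object \(\dn A+\{*\}\), in which the elements of \(\dn A\) keep their
members and \(\kappa(*)=A\).

\begin{lem}\label{lem:criterion}
  Let \(Q\) be a simple \(\eps\)-object such that \((\dn x)_{x\in Q}\) is small.
  Then \((\widehat{A_u})_{u\in U}\) is small for every small family
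  \((A_u)_{u\in U}\) of subsets of \(Q\). If in each such case there is a family
  of homomorphisms \(h_u\colon\widehat{A_u}\to Q\), then \(Q\) is a universe.
\end{lem}
\begin{proof}
  The first assertion follows from Lemma~\ref{lem:small}. Next, \(Q\) is
  extensional because it is simple, and (U1) holds because
  \(\kappa(x)\subset\dn x\). By Lemma~\ref{lem:simple}(ii), the restriction of
  \(h_u\) to \(\dn A_u\) is the inclusion. So \(\kappa(h_u(*))=h_u[A_u]=A_u\),
  which is (U2).
\end{proof}

\begin{thm}\label{thm:universe}
  Let \(\pi\colon E\to W\) be an s-classifier, and let \(q\colon E\to Q\) be the
  simple quotient of its total \(\eps\)-object. Then \(Q\) is a universe.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:criterion}, it is enough to prove two claims.

  \emph{Every small \(\eps\)-object \(X\) over any \(U\) has a family of
  homomorphisms to \(Q\).} Its simple quotient \(\overline X\), formed in
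  \(\bT/U\), is small by Lemma~\ref{lem:small}(i). Hence it is isomorphic to
  \(f^*E\) for some \(f\colon U\to W\), and we take the composites
  \[
    X_u\to\overline X_u\cong E_{f(u)}\xrightarrow{\ q\ }Q.
  \]

  \emph{The family \(D=(\dn x)_{x\in Q}\) is small.} It is simple by
  Lemma~\ref{lem:simple}(iii). For \(e\in E\), the subset \(q[E_{\pi(e)}]\) is
  closed and contains \(q(e)\), so it contains \(\dn q(e)\). Thus \(q^*D\) is a
  subobject of a quotient of the small family \(\pi^*E\), and is small. Let
  \(c\colon E\to W\) classify it.

  If \(p_0,p_1\) is the kernel pair of \(q\), then \(cp_0\) and \(cp_1\) both
  classify \((qp_0)^*D=(qp_1)^*D\), so they are equal. Hence \(c=gq\) for some
  \(g\colon Q\to W\), and \(q^*D\cong q^*g^*E\). Since \(q\) is surjective, the
  internal statement
  \[
    \text{for all } x\in Q \text{ there is an isomorphism of
    \(\eps\)-objects } \dn x\to E_{g(x)}
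  \]
  is true; here the graph of the isomorphism ranges over \(\pow(Q\times E)\).
  The isomorphism is unique by Lemma~\ref{lem:simple}(ii). Unique choice now
  gives \(D\cong g^*E\) over \(Q\), so \(D\) is small.
\end{proof}

\subsection{Russell's paradox}\label{subsec:russell}
\begin{propn}\label{propn:russell}
  If \(Q\) is a universe in \(\bT\) and \(Q\to\tm\) is small, then \(\bT\) is
  trivial.
\end{propn}
\begin{proof}
  The subobject \(\{x\in Q\mid\neg(x\ein x)\}\) is small, so it is \(\kappa(r)\)
  for some \(r\colon\tm\to Q\). Then \(r\ein r\) is equivalent to its negation,
  so \(\bot\) is true in \(\bT\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Suppose every SOF in \(\cC\) is \(\rS\)-small. Directly from the definitions,
  \(\rS\) is plentiful, (UA) holds, and \(\DOF_\rS(A)=\DOF(A)\) for all \(A\).
  By Proposition~\ref{propn:classifier}, Theorem~\ref{thm:universe} and
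  Proposition~\ref{propn:russell}, the topos \(\DOF(\tm)\) is trivial.

  For every groupoid \(A\), the logical functor \(\DOF(\tm)\to\DOF(A)\) shows
  that \(\DOF(A)\) is trivial. So every DOF over a groupoid is invertible. This
  applies to \(A^\to\to A\times A\), which is a DOF when \(A\) is a groupoid.
  Hence \(A\) is a setoid, so it is equivalent to a discrete object, and so to
  \(\tm\).

  Now let \(Z\) be arbitrary, let \(A\) be a groupoid, and put \(H=\cC(A,Z)\).
  By (G2) and the last paragraph applied to \(Z^\iso\) and \((Z^\to)^\iso\),
  both \(H^\iso\) and \((H^\to)^\iso\) are equivalent to the terminal category.
  So every arrow of \(H\) is isomorphic to an identity, hence invertible, and
  \(H=H^\iso\) has exactly one arrow between any two objects.

  Finally, let \(h,k\colon X\to Z\) be arbitrary. By what we have just shown,
  there is exactly one 2-cell \(h\iota\To k\iota\), and it satisfies the
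  equation in (G3). So there is exactly one 2-cell \(h\To k\). There is also a
  morphism \(X\to\tm\simeq Z^\iso\to Z\). Thus every hom-category of \(\cC\) is
  equivalent to the terminal category.
\end{proof}

\section{A model of set theory}
We again fix a topos \(\bT\) with a topoculus.

\subsection{The well-founded part}
A subset \(P\) of an \(\eps\)-object \(X\) is \defword{inductive} if
\(\kappa(x)\subset P\) implies \(x\in P\), and \(X\) is \defword{well-founded}
if its only inductive subset is \(X\).

\begin{propn}\label{propn:wf}
  The intersection \(V\) of all inductive subsets of a universe \(Q\) is a
  well-founded universe.
\end{propn}
\begin{proof}
  \(V\) is the least fixed point of the monotone operator
  \(P\mapsto\{x\mid\kappa(x)\subset P\}\), so
  \begin{equation}\label{eq:fixed}
    x\in V\iff\kappa(x)\subset V.
  \end{equation}
  From left to right, this says that \(V\) is closed, so it inherits
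  extensionality and (U1). From right to left, it shows that \(V\) inherits
  (U2). It also shows that an inductive subset of \(V\) is inductive in \(Q\),
  and hence equal to \(V\).
\end{proof}

\subsection{The axioms of MK}
We take MK exactly as in \cite[\S5.3]{HelB}. It has a sort of sets and a sort of
classes, a membership relation between them, and an operation \(\kappa\) from
sets to classes; \(w\ein x\) abbreviates \(w\in\kappa(x)\). The first four
axioms say that \(\kappa\) is injective (Sethood), that classes with the same
members are equal (Extensionality), that every formula defines a class
(Comprehension), and that an inductive class contains every set (Foundation).

The others say that, for all sets \(x,y\) and classes \(\beta\), each of the
following classes is \(\kappa(z)\) for some set \(z\).
\begin{center}
  \renewcommand\arraystretch{1.15}
  \begin{tabular}{ll}
    (Empty set) & \(\emptyset\)\\
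    (Pairing) & \(\{x,y\}\)\\
    (Union) & \(\bigcup_{v\ein x}\kappa(v)\)\\
    (Power) & \(\{w\mid\kappa(w)\subset\kappa(x)\}\)\\
    (Subsets) & \(\kappa(x)\cap\beta\)\\
    (Replacement) & \(\{w\mid\exists u\ein x.\ u\beta w\wedge
      \forall v.\,(u\beta v\to v=w)\}\)\\
    (Infinity) & the least class \(N\) containing \(0\) and stable under
      \(v\mapsto v^+\)
  \end{tabular}
\end{center}
Here \(u\beta w\) says that the Kuratowski pair of \(u\) and \(w\) is in
\(\beta\), while \(0\) and \(v^+\) are the sets with \(\kappa(0)=\emptyset\) and
\(\kappa(v^+)=\kappa(v)\cup\{v\}\). The sets of a model of MK form a model of
intuitionistic ZF, formulated with Replacement.

An \(\eps\)-object \(V\) interprets this language, with \(V\) as the sets and
\(\pow V\) as the classes.

\begin{thm}\label{thm:mk}
  A well-founded universe \(V\) satisfies all the axioms of \textup{MK} other
  than Infinity.
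\end{thm}
\begin{proof}
  Extensionality and Comprehension hold for any power object. Sethood and
  Foundation say that \(V\) is extensional and well-founded.

  Each remaining axiom describes a family of subsets of \(V\), indexed by the
  object of its parameters, a product of copies of \(V\) and \(\pow V\). By
  (U2), it suffices to show that this family is small. We use (U1) and
  Lemma~\ref{lem:small}, reading each construction in the slice over the
  parameters. The empty set is a subobject of \(\tm\), and \(\{x,y\}\) is a
  quotient of \(\tm+\tm\). Union is an instance of Lemma~\ref{lem:small}(ii).
  The class in Power embeds in \(\pow(\kappa(x))\) by \(w\mapsto\kappa(w)\). The
  class in Subsets is a subobject of \(\kappa(x)\). The class in Replacement is
  a quotient of the subobject \(\{u\in\kappa(x)\mid\exists!w.\ u\beta w\}\).
\end{proof}

\subsection{Infinity and natural numbers objects}\label{subsec:infinity}
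\begin{thm}\label{thm:infinity}
  If \(\bT\) has a well-founded universe \(V\), then it has an NNO, and \(V\)
  satisfies Infinity if and only if the NNO is small.
\end{thm}
\begin{proof}
  Empty set, Pairing and Union define the element \(0\) and the map
  \(v\mapsto v^+\) on \(V\). Let \(N\subset V\) be the subobject in the axiom of
  Infinity. We check Peano's conditions for it. Induction holds by definition,
  and \(v^+\ne0\) because \(v\ein v^+\). If \(x^+=y^+\), then \(x=y\) or
  \(x\ein y\ein x\). The second case is impossible, because
  \(\{x\mid\forall y.\ \neg(x\ein y\ein x)\}\) is inductive. So \(N\) is an NNO.

  As \(\kappa\) is injective, Infinity holds just when \(N=\kappa(z)\) for some
  \(z\colon\tm\to V\). By (U1) and (U2), this is equivalent to \(N\) being
  small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}]
  By Proposition~\ref{propn:classifier}, Theorem~\ref{thm:universe} and
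  Proposition~\ref{propn:wf}, the topoculus of any plentiful classifier has a
  well-founded universe in \(\DOF(\tm)\). A plentiful classifier exists by (UA),
  so \(\DOF(\tm)\) has an NNO \(N\) by Theorem~\ref{thm:infinity}. By (UA)
  again, there is a plentiful classifier for which \(N\to\tm\) is small. Its
  well-founded universe is a model of MK by Theorems~\ref{thm:mk}
  and~\ref{thm:infinity}.
\end{proof}

\subsection{Relationship to hs-classifiers}\label{subsec:hs}
The main results are now proved. In \cite{HelB} they are deduced from statements
about an arbitrary topoculus with an hs-classifier, and we end by recovering
those statements too.

A \defword{top element} of an \(\eps\)-object \(X\) is an element \(t\) with
\(\dn t=X\). An \defword{hs-object} is an extensional, well-founded
\(\eps\)-object with a global top element. A homomorphism of hs-objects is
\defword{elemental} if it takes the top element to a member of the top element.
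An \defword{hs-classifier} is an object \(\cV\) with a small hs-object \(E\)
over it, such that each small hs-object over any \(U\) is isomorphic to \(f^*E\)
for exactly one \(f\colon U\to\cV\). It is equipped with a relation for which
\(f\ein g\) holds just when there is an elemental homomorphism
\(f^*E\to g^*E\).

\begin{thm}\label{thm:hs}
  Every hs-classifier is a well-founded universe.
\end{thm}
\begin{proof}
  See \S\ref{subsec:hs-proof}.
\end{proof}

Proposition~\ref{propn:russell} and Theorems~\ref{thm:mk}
and~\ref{thm:infinity} therefore apply to it. This gives the theorems on
topoculi in \cite[\S\S4.6, 5.3, 5.4]{HelB}.

\appendix
\section{Proofs}
\subsection{Proof of Lemma~\ref{lem:simple}: facts about bisimulations}
\label{subsec:simple-proof}
(i) Equality is a bisimulation, and converses, composites and unions of
bisimulations are bisimulations. So the union \(\sim\) of all bisimulations on
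\(X\) is a bisimulation and an equivalence relation. Let
\(q\colon X\to\overline X\) be the quotient by it. Since \(x\sim y\) implies
\(q[\kappa(x)]=q[\kappa(y)]\), we may define \(\kappa(q(x))=q[\kappa(x)]\),
which makes \(q\) a homomorphism. If \(R\) is a bisimulation on \(\overline X\),
this formula shows that \(\{(x,y)\mid q(x)\,R\,q(y)\}\) is a bisimulation on
\(X\). It is thus contained in \(\sim\), and so \(R\) is contained in equality.

(ii) For homomorphisms \(f,g\colon X\to Y\), the members of \(f(x)\) and of
\(g(x)\) are the elements \(f(x')\) and \(g(x')\), respectively, with
\(x'\ein x\). So \(\{(f(x),g(x))\mid x\in X\}\) is a bisimulation on \(Y\).

(iii) The relation \(\kappa(x)=\kappa(y)\) is a bisimulation, since each member
can be matched with itself. A bisimulation on a closed subset is a bisimulation
on the whole \(\eps\)-object.
\qed

\subsection{Proof of Theorem~\ref{thm:hs}: hs-classifiers are universes}
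\label{subsec:hs-proof}
We need some standard facts about well-foundedness.

\begin{lem}\label{lem:wf}
  Let \(X\) be a well-founded \(\eps\)-object and \(f\colon X\to Y\) a
  homomorphism.
  \begin{enumerate}[(i)]
  \item Every inductive subset of \(Y\) contains \(f[X]\).
  \item Every closed subset \(T\) of \(X\) is well-founded.
  \item \(X\) has at most one top element.
  \item \(f[\dn x]=\dn f(x)\) for all \(x\).
  \item If \(X\) is extensional, then \(f\) is injective.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) The preimage of an inductive subset is inductive.

  (ii) If \(P\) is inductive in \(T\), then \(\{x\mid x\in T\to x\in P\}\) is
  inductive in \(X\).

  (iii) We show by induction on \(x\) that if \(x\) is a top element, then every
  top element \(t\) equals \(x\). The subset
  \(\{x\}\cup\bigcup_{y\ein x}\dn y\) is closed, so either \(t=x\), or
  \(t\in\dn y\) for some \(y\ein x\). In the second case \(y\) is a top element,
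  and the induction hypothesis gives \(t=y=x\).

  (iv) Both \(f[\dn x]\) and the preimage of \(\dn f(x)\) are closed.

  (v) We show by induction on \(x\) that \(f(x)=f(y)\) implies \(x=y\) for all
  \(y\). From \(f[\kappa(x)]=f[\kappa(y)]\) and the induction hypothesis we get
  \(\kappa(x)=\kappa(y)\), so \(x=y\).
\end{proof}

Now let \(\pi\colon E\to\cV\) be an hs-classifier, with top elements
\(t(v)\in E_v\). Let \(q\colon E\to Q\) be the simple quotient of the total
\(\eps\)-object, and put \(D=(\dn x)_{x\in Q}\). As \(Q\) is the union of the
\(q[E_v]\), it is well-founded by Lemma~\ref{lem:wf}(i). We show that
\(\theta=qt\colon\cV\to Q\) is an isomorphism of \(\eps\)-objects, and then that
\(Q\) is a universe.

By Lemma~\ref{lem:wf}(iv) and (v), \(q\) restricts to isomorphisms
\(E_v\to\dn\theta(v)\), so \(E\cong\theta^*D\). If \(\theta f=\theta g\), then
\(f^*E\cong g^*E\) and hence \(f=g\). So \(\theta\) is monic.

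The subfamily \((\dn e)_{e\in E}\) of \(\pi^*E\) is a small hs-object by
Lemma~\ref{lem:wf}(ii), and is classified by some \(c\colon E\to\cV\). The
isomorphism \(\dn e\to E_{c(e)}\) takes \(e\) to \(t(c(e))\) by
Lemma~\ref{lem:wf}(iii), and commutes with \(q\) by Lemma~\ref{lem:simple}(ii).
Thus \(\theta c=q\), and \(\theta\) is epic. Hence \(\theta\) is invertible, and
\(D\) is small.

For \(f,g\colon U\to\cV\), an elemental homomorphism \(f^*E\to g^*E\) amounts to
a family of homomorphisms \(\dn\theta f(u)\to\dn\theta g(u)\) taking
\(\theta f(u)\) to a member of \(\theta g(u)\). By Lemma~\ref{lem:simple}(ii),
these can only be inclusions, so they exist just when \(\theta f\ein\theta g\).
Hence \(\theta\) is an isomorphism of \(\eps\)-objects.

Finally we apply Lemma~\ref{lem:criterion}. Let \((A_u)_{u\in U}\) be a small
family of subsets of \(Q\). By Lemma~\ref{lem:wf}(i) and (ii), an inductive
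subset of \(\widehat{A_u}\) contains \(\dn A_u\), and therefore also \(*\). So
\(\widehat{A_u}\) is well-founded, and it has the top element \(*\). By
Lemma~\ref{lem:wf}(i) and (iv), the simple quotient of the small family
\((\widehat{A_u})_{u\in U}\) is a small hs-object over \(U\), and so a pullback
of \(E\). Composing with \(q\) gives the required homomorphisms
\(\widehat{A_u}\to Q\).
\qed

\end{document}
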